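# Persistence, breakdown and recovery of cooperation under asymmetric influence: Rigorous results for the prisoners' dilemma on small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial prisoners' dilemma on a two-dimensional small-world network with one influential node is studied without approximations. The sudden breakdowns of cooperation seen in simulations by Kim *et al.* are proved to recur for every temptation $b>1$ off a finite set and every positive density of directed links. Their size does not vanish for large networks or rare mutations, and the waiting time has an exponential tail. It is also proved that a weak influence cannot destroy cooperation. Without mutations, and with sparse defectors and long-range links, cooperation survives forever if $b<8/7$ and for an exponentially long time if $b<4/3$. This includes the plain Nowak–May game. For a strong influence, the limiting distribution of the recovery time is found exactly.

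## I. Introduction

The prisoners' dilemma is the standard setting for asking how selfish individuals come to cooperate. In the spatial version of Nowak and May [1], lattice players copy their most successful neighbor, and simulations show cooperators surviving indefinitely [2].

Social networks also contain short-cuts [3], and people who are watched by many whom they never meet. Kim *et al.* [4] added both features to the game. On a $32\times32$ lattice they saw the cooperation level collapse abruptly after a profitable defection by the influential node, and then recover more slowly. Related collapses occur in simulations on empirical and adaptive networks [5].

Most exact theory of network games, including games on directed networks, assumes weak selection [6]. For strong selection there are theorems on cycles and complete graphs [7], on grids with asynchronous updating [8], and for other lattice rules that can be compared with bootstrap percolation [9]. For the Nowak–May rule itself, the growth thresholds of particular clusters are known [2,10], and the fractal front grown from one defector has recently been determined [11]. These results do not control the interaction of many clusters. We know of no proof, in the present model, of either the survival of cooperation or its breakdowns.

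Here we prove both, and we solve the recovery in the limit of strong influence. The main new tool is an interface that defectors cannot cross, whatever happens behind it. We combine it with a contour estimate [12] and with the rectangle method of Aizenman and Lebowitz [13]. Bending barriers around rare defects is an idea from subcritical bootstrap percolation [14].

## II. The Model

We use the model of Ref. [4]. Each of the $N=L^2$ nodes of a periodic square lattice is linked to the eight nodes around it. With probability $p<1$ a node also gets a mutual link, or short-cut, to a uniformly chosen node. One random node is the *leader*, and every other node is independently a *follower* with probability $p_s$. Neighbors are nodes joined by mutual links. A node *sees* itself, its neighbors and, if it is a follower, the leader.

A cooperator scores the fraction of its neighbors that cooperate. A defector scores $b$ times that fraction. In one step all nodes adopt the strategy of the best node they see, keeping their own if the two strategies tie. We call this map $\Phi$. Each node then receives a random strategy with probability $p_m$, so it *flips* with probability $u=p_m/2$. The configuration at time $t$ is $\sigma_t$, and its cooperator density is $\rho(t)$.

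Throughout, $b>1$ and $b$ is not a ratio of two integers at most 8. This excludes ties at positive scores between a cooperator and a defector without short-cuts.

Distances are measured in the maximum norm. A *block* is a $3\times3$ square, and $B(v)$ is the block centered at $v$. Let $d(v)$ be the number of defecting neighbors of $v$. A defector is *dominant* if it scores more than 1, in which case everyone who sees it copies it. For a node without short-cuts, dominance requires

$$
d=0\ \ \text{if } b<\tfrac87,\qquad d\le1\ \ \text{if } b<\tfrac43,\qquad d\le2\ \ \text{if } b<\tfrac85. \tag{1}
$$

Every member of a block of defectors has $d\ge3$.

As $L\to\infty$, the nodes of any fixed region become independently free of short-cuts, each with probability $(1-p)e^{-p}\ge1-2p$.

## III. Analytical Results

We begin with the level of cooperation that a weak influence leaves intact.

**Theorem 1.** *Let the nodes initially defect independently with probability $\epsilon_0$, and put $\epsilon=\epsilon_0+p_s+2p+p_mt$. There are absolute constants $A,a>0$ such that, as $L\to\infty$, a given node cooperates at all times $0,\dots,t$ with probability at least $1-A\epsilon$ in either of these cases:*

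*(A) $b<8/7$ and $t$ is arbitrary;*

*(B) $b<4/3$ and $t\le e^{a/\epsilon}$.*

The linear order cannot be improved, since one dominant move of the leader converts a fraction $p_s$ of the nodes.

Call a node *irregular* if it defects initially, is a follower, has a short-cut, or flips by time $t$. We allow irregular nodes to have arbitrary strategies and scores. The rule has range two, so only irregular nodes within distance $2t$ of the given node affect it. We may therefore work on $\mathbb Z^2$, with the given node at the origin and independent irregular nodes of density at most $\epsilon$ in that region.

A *staircase* is a set

$$
H=\{(x,y):x\le g(y)\},\qquad g(y-1)-g(y)\in\{1,2\}.
$$

It is *straight* if all these differences equal 1. Its *rim* consists of the nodes $(g(y),y)$. The other nodes of $H$ that touch the complement are *inner*, and the remaining nodes form the *core*.

**Lemma 1.** *Suppose that no irregular node lies within distance 3 of $H$. Assume either (A) $b<8/7$, or (B) $b<4/3$ and $H$ is straight. Then the core always cooperates.*

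*Proof.* We show by induction that the following hold at all times.

1. The core cooperates.
2. Each defecting inner node lies in a defecting block centered outside $H$.
3. In case A, each defecting rim node has a defecting neighbor. In case B, it lies in a *triangle* of three mutually adjacent defectors.

They hold initially. By Eq. (1) they imply that $H$ contains no dominant defector. A node of $H$ next to a dominant defector is therefore not in the core, and it joins a defecting block centered outside $H$. This satisfies properties 2 and 3. From now on, let $v\in H$ see no dominant defector, and shift coordinates so that $v=(0,0)$.

Put $c=(-1,-1)$. The set $H$ contains $(-2,1)$ and $(1,-1)$, and it is closed under moving down or left. Hence $c$ is a core node, and $B(c)$ contains no rim node except possibly $v$. Also, a block that is centered outside $H$ and meets $B(c)$ has its center among

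$$
(-1,1),\quad(0,1),\quad(1,1),\quad(1,0), \tag{2}
$$

so it contains $v$.

*Cooperators.* If $v$ cooperates, it follows that $d(c)=0$. Thus $v$ sees a cooperator with score 1 and keeps its strategy.

*Inner defectors.* Here $(1,0)$ and $(-1,1)$ lie in $H$, so only the centers $(0,1)$ and $(1,1)$ remain in (2).

Suppose that $(0,1)\notin H$ and its block defects, which is possible only in case A. Then $d(c)=2$. Every defector seen by $v$ lies in that block or is inner, so it has $d\ge3$. Since $5b<6$, the node $v$ becomes a cooperator.

Otherwise the block at $(1,1)$ defects and $d(c)=1$. Every defector seen by $v$ again has $d\ge3$, with one exception: in case A the node $(-1,1)$ may be on the rim, and it then has $d\ge2$. We have $6b<7$ in case A and $5b<7$ in case B, so $v$ again becomes a cooperator. This proves properties 1 and 2.

*Rim defectors, case A.* Suppose that $v$ remains a defector. If it lies in a defecting block centered outside $H$, the center also remains a defector, and we are done. Otherwise $d(c)=1$, so $v$ must see a defector $w$ with $d(w)=1$. Both $w$ and its defecting neighbor see $w$, and a defector cannot be adjacent to a cooperator with $d=0$. Both therefore remain defectors, and $v$ is one of them.

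*Rim defectors, case B.* Suppose again that $v$ remains a defector. Besides $v$, only $(0,-1)$ and $(-1,0)$ can contribute to $d(c)$.

If $d(c)=3$, the blocks at $(1,0)$ and $(0,1)$ defect. Their centers remain defectors and form a triangle with $v$.

If $d(c)=2$, we may assume by symmetry that the block at $(1,0)$ defects. Its center remains a defector. The node $v$ sees a defector $w$ that outscores all cooperators with $d\ge2$. Since $4b<6$, we have $d(w)\le3$, so $w$ is $(0,-1)$, $(0,1)$ or $(-1,1)$. Let $w'$ be $(1,-1)$, $(1,1)$ or $(0,1)$, respectively. In each case $w'$ sees $w$, and every cooperating neighbor of $w'$ has $d\ge2$. Thus $\{v,(1,0),w'\}$ is a triangle at the next step.

If $d(c)=1$, the node $v$ sees a defector $w$ that outscores all cooperators with $d\ge1$, and $d(w)\le2$. Any triangle containing $w$ then survives, so it suffices to find one that also contains $v$. If $w$ is on the rim, its own triangle includes all its defecting neighbors, and hence includes $v$. Otherwise $w\in U=\{(1,0),(0,1),(1,1)\}$. The triangle of $v$ contains a member of $U$, because $(1,-1)$ and $(-1,1)$ are not adjacent. That member either equals $w$ or forms a triangle with $v$ and $w$. ∎

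*Proof of Theorem 1.* We may assume that $\epsilon$ is small.

(A) Call a node open if no irregular node lies within distance 23. Suppose that the origin lies on a doubly infinite open path with steps $(1,-1)$ and $(2,-1)$. Widen the path by 20 nodes to the left and to the right. Both edges of the resulting strip are staircase edges. The induction in Lemma 1 uses only nodes within distance 3 of $v$, so it runs at both edges at once, each node being treated from its nearer edge. The origin therefore always cooperates.

We use the contour estimate for oriented percolation [12]: if no infinite open oriented path leaves the origin, then for some $n$ one of at most $4^n$ specified sets of at least $c_1n$ nodes is entirely closed, where $c_1>0$ is absolute. Such a set contains at least $\max(1,c_2n)$ nodes whose $47\times47$ surroundings are disjoint, with $c_2>0$. Applied in both directions, this bounds the failure probability by

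$$
2\sum_{n\ge1}4^n(47^2\epsilon)^{\max(1,c_2n)}=O(\epsilon).
$$

(B) Use the coordinates $\xi=x+y$ and $\eta=x-y$. Start with each irregular node as a degenerate rectangle. Whenever two rectangles are within 30 of each other in both coordinates, replace them by their bounding rectangle.

Consider the irregular nodes of one final rectangle alone. Lemma 1, applied on its four sides, confines the defectors to within 8 of it in $\xi$ and $\eta$. No node is within range of two such enlarged rectangles. By induction on time, the confinement therefore holds for all final rectangles together.

Give a rectangle the weight $\ell=60+\text{width}+\text{height}$. A merged rectangle weighs at most the sum of its two parents, so it contains at least $m=\lceil\ell/60\rceil$ irregular nodes. A given rectangle thus appears in the process with probability at most

$$
\binom{\ell^2}{m}\epsilon^m\le(60e\ell\epsilon)^m.
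$$

For $\ell\le\ell_*=1/(60e^2\epsilon)$ this is at most $60e\ell\epsilon\,e^{1-m}$. There are $O(\ell^3)$ rectangles of weight $\ell$ within 8 of the origin, so these weights contribute $O(\epsilon)$ in total.

If some weight exceeds $\ell_*$, a weight in $(\ell_*/2,\ell_*]$ appeared earlier. This has probability $O\big((t+1)^2\ell_*^2e^{-\ell_*/120}\big)$, which is $O(\epsilon)$ when $t\le e^{a/\epsilon}$ and $a$ is small. ∎

We next turn to the breakdowns, now with no smallness assumption. A *breakdown of size $\delta$* occurs at time $t$ if the leader is a dominant defector and $\rho(t+1)\le\rho(t)-\delta$. The leader is *content* if it and all its neighbors cooperate.

Let $h$ be the largest applicable entry of the following table.

| Range | $h$ |
|---|---|
| (a) any $b$ | $p_s^{25}/26$ |
| (b) $b<8/5$ | $p_s^9$ |
| (c) $b<4/3$ | $[4p_s-1+(1-p_s)^4]/8$ |
| (d) $b<8/7$ | $p_s/2$ |

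Define

$$
\omega=[(1-u)(1-p)e^{-p}]^{49},\qquad \delta_0=(1-p_m)\,\omega h. \tag{3}
$$

**Theorem 2.** *Let $p_s>0$, $0<p_m<1$ and $0<\delta<\delta_0$. Fix an integer $K>4/(\delta_0-\delta)$ and the number $k$ of neighbors of the leader. With probability tending to one as $L\to\infty$, the network has the following property. For every initial distribution, a breakdown of size $\delta$ occurs at one of the times $1,\dots,K$ with probability at least*

$$
\frac{p_m}{4K}\,P(\text{the leader is content at times }1,\dots,K)\ \ge\ \frac{p_m}{4K}\,u^{(k+1)K}\equiv\kappa. \tag{4}
$$

The size $\delta_0$ is independent of $N$ and has a positive limit as $p_m\to0$. For the values $b=1.3$, $p_s=0.2$, $p_m=0.001$ and $p=0$ of Ref. [4], it exceeds $0.025$. For $b<8/7$ it is proportional to $p_s$, which is the largest possible one-step effect of the leader.

*Proof.* We first show that a content leader keeps many followers cooperating. Suppose that it is content at times $t$ and $t+1$. Take a node $v$ whose $7\times7$ surroundings have no short-cut and no flip at time $t+1$. A follower in $B(v)$ then defects after imitation only if it sees a dominant defector. The four rows of the table come from four observations.

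(a) Suppose that the $5\times5$ square around $v$ consists of followers. If all of them defect in $\Phi\sigma_t$, every node of $B(v)$ scores zero at time $t+1$. Then $v$ cooperates in $\Phi\sigma_{t+1}$.

(b) Suppose that $B(v)$ consists of followers. Any defector among them at time $t+1$ lies in a defecting block, so it is not dominant by Eq. (1). Again $v$ cooperates in $\Phi\sigma_{t+1}$.

(c) In a $2\times2$ square containing $v$, at most one follower defects in both $\Phi\sigma_t$ and $\Phi\sigma_{t+1}$. To see this, place such a follower at the origin. It sees dominant defectors $z$ at time $t$ and $z'$ at time $t+1$. At the later time $B(z)$ defects and $d(z')\le1$. This forces $z$ and $z'$ to be opposite diagonal neighbors of the origin, say $z=(1,1)=-z'$, and the origin is the only defecting neighbor of $z'$.

Let an adjacent follower $y$ have the same property, with dominant defectors $w$ and $w'$. Then $y$ is neither $z'$ nor a neighbor of $z'$. Up to reflection it is $(1,0)$, $(1,1)$ or $(1,-1)$. At time $t+1$, every diagonal neighbor of these positions has a defecting neighbor other than $y$, except possibly $(2,-2)$ for $y=(1,-1)$. But $w'=(2,-2)$ means $w=(0,0)$. Then $z'$ lies in the defecting block $B(w)$, a contradiction.

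(d) For $b<8/7$ no follower defects in both configurations, because $z'$ would need $d(z')=0$.

Let $f_t$ be the number of cooperating followers in $\Phi\sigma_t$, divided by $N$. The conditions on $v$ are local and involve only the network and the flips. Summing over $v$ and using the law of large numbers gives, in the four cases and up to $o(1)$,

$$
\begin{aligned}
25f_t+f_{t+1}&\ge\omega p_s^{25}, & f_{t+1}&\ge\omega p_s^9,\\
4(f_t+f_{t+1})&\ge\omega[4p_s-1+(1-p_s)^4], & f_t+f_{t+1}&\ge\omega p_s.
\end{aligned}
$$

The bracket is the mean of $\max(j-1,0)$, where $j$ counts the followers among four nodes. If the leader is content at times $1,\dots,K$, we obtain

$$
\sum_{t=1}^Kf_t\ge(K-1)\,\omega h-o(1). \tag{5}
$$

Here and below, errors tend to zero in probability, uniformly in the initial distribution.

We must still exclude that gains elsewhere cancel the loss of these followers. Given $\sigma_t$, the density $\rho(t+1)$ has mean $\Psi(\sigma_t)=u+(1-p_m)\rho(\Phi\sigma_t)$ and variance at most $1/(4N)$. Put

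$$
\Delta_t=\rho(t)-\Psi(\sigma_t)+(1-p_m)f_t.
$$

The first two terms telescope up to $o(1)$, and their sum is at least $-1-o(1)$. Equation (5) therefore gives $\sum_t\Delta_t\ge K\delta_0-2-o(1)$.

Call $\sigma_t$ *critical* if the leader is content and $\Delta_t>(\delta_0+\delta)/2$. By the choice of $K$, a run of $K$ content steps contains a critical one, except with probability $o(1)$. Let $P_K$ be the probability of such a run. At each step every node cooperates with conditional probability at least $u$, independently of the others, so $P_K\ge u^{(k+1)K}$. Hence for some fixed $t\le K$, the configuration $\sigma_t$ is critical with probability at least $(1-o(1))P_K/K$.

For a critical $\sigma$, let $\sigma^*$ be the same configuration with the leader defecting. Only the outcome of one flip differs, so $P(\sigma_t=\sigma^*)\ge uP(\sigma_t=\sigma)$. In $\sigma^*$ the leader scores $b$, and all followers copy it. Non-followers more than two links from the leader are updated as in $\sigma$. Therefore

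$$
\rho(\sigma^*)-\Psi(\sigma^*)>\tfrac12(\delta_0+\delta)-o(1),
$$

and a breakdown of size $\delta$ follows with probability $1-o(1)$. Since $u=p_m/2$, this proves Eq. (4). ∎

A positive density of directed links is necessary for this sensitivity to one flip. Suppose that there are only $o(N)$ followers, and fix $n$. Balls of fixed radius have bounded mean size, so all but $o(N)$ nodes evolve for $n$ steps as if there were no directed links. In that dynamics, nodes more than $4n$ links apart are independent given $\sigma_t$. Thus $\sigma_t$ determines $\rho(t+n)$ up to $o(1)$.

How long must one wait for a breakdown? Equation (4) and the Markov property give, from any initial state,

$$
P(\text{no breakdown in }nK\text{ steps})\le(1-\kappa)^n, \tag{6}
$$

with $\kappa$ independent of $N$. This constant is crude, because it covers the worst initial state. Under the conditions of Theorem 1, the leader has eight neighbors and stays content with probability $1-O(\epsilon)$. For small $\epsilon$, the left side of Eq. (4) then gives a breakdown rate at least proportional to $p_m$ during that period.

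A bound in the other direction holds for $b<8/5$. Suppose that the other nodes of the $5\times5$ square around the leader are followers, and that the $7\times7$ square has no short-cut. Call a state *calm* if the leader is content and the smaller square contains no dominant defector.

In a calm state, the leader and its neighbors all copy cooperation. Any node of the smaller square that defects next does so within a defecting block, so it is not dominant. Calm therefore lasts until a flip occurs in the larger square. In the stationary state this gives

$$
P(\text{no breakdown in }n\text{ steps})\ge u^{25}(1-u)^{49n}. \tag{7}
$$

Such networks form a positive fraction of the ensemble. The decay time of the network-averaged tail is thus at least $1/|49\ln(1-u)|\simeq2/(49p_m)$. The finite limit as $p_m\to0$ suggested in Ref. [4] cannot hold for this decay time.

Each breakdown is followed by a recovery. Divide $[0,1]$ into $m$ equal intervals, and let $\tau$ be the time that $\rho$ takes to return to its present interval. Kac's formula [15] states that an irreducible finite chain, started from its stationary law $\pi$ conditioned on a set $E$, returns to $E$ in mean time $1/\pi(E)$. Summing over the intervals gives $\langle\tau\rangle\le m$. A given step is a breakdown with stationary probability at least $\kappa/K$. The mean time to regain the earlier level to within $1/m$ after a breakdown is therefore at most $mK/\kappa$, independently of $N$.

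Finally, when almost all nodes are followers, the recovery can be described explicitly.

**Theorem 3.** *Take the infinite lattice with $b<3/2$, $p=p_m=0$ and $p_s=1-q$. Let the leader be the only defector at time 0, so that $\rho(1)=q$. There is a time $T$, determined by the positions of the followers, such that*

$$
\lim_{q\to0}P(q^2T>s)=e^{-4s^2}. \tag{8}
$$

*With probability tending to one as $q\to0$, the following hold. For all $t\ge T+4$ we have $\rho(t)\ge(1-q)^9$. For fixed $s>0$, if $t=\lfloor s/q^2\rfloor\le T$, then*

$$
4s^2e^{-4s^2}-o(1)\le\rho(t)\le1-e^{-4s^2}+o(1). \tag{9}
$$

The collapse thus takes one step, while the recovery takes of order $q^{-2}$ steps. The mechanism is nucleation and growth [16], ended abruptly when a growing domain reaches the leader.

*Proof.* Put the leader at the origin. At time 1 the cooperators are exactly the non-followers outside its block. A node that sees a cooperator always sees a positive score. The leader therefore has no effect while it defects with score zero, and during that time cooperation spreads at most one lattice unit per step.

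*Small groups die.* Consider at most four cooperators among defectors, not forming a $2\times2$ square. Suppose that a node $v$ copies a cooperator $z$ with $n$ cooperating neighbors. Choose coordinates so that $z=(0,0)$ and $S=\{0,1\}^2\subset B(v)$. The square $S$ contains a defector, and each of its defectors has fewer than $n$ cooperating neighbors. Hence $n\ge2$.

If $n=2$, then $z$ is the only cooperator in $S$, and its only possible cooperating neighbor is $(-1,-1)$. This is a contradiction, so $n=3$. In particular, groups of at most three vanish in one step.

For a group of four, the condition on $S$ leaves three choices for the neighbors of $z$, up to symmetry:

$$
\{(1,0),(0,-1),(-1,-1)\},\quad\{(1,0),(1,-1),(-1,-1)\},\quad\{(-1,1),(1,-1),(-1,-1)\}.
$$

A node can cooperate next only if it sees a cooperator with three cooperating neighbors and no defector with three or more. This leaves at most two, three and one nodes, respectively. They vanish in the following step.

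*Squares grow.* An isolated $2\times2$ square, which we call a *seed*, gains one layer per step, because $3>2b$ and $5>3b$ [1,2]. Let $Q_t$ be this freely growing square, with $Q_1$ the seed. We need the growth to withstand disturbances from outside.

Let $\Lambda(r)$ be the box of radius $r$ about a fixed center. Suppose that at time 3 the cooperators in $\Lambda(r+1)$ are exactly $Q_3\subset\Lambda(r)$. We claim that for $0\le j\le r-3$, as long as the leader has had no effect, two statements hold at time $3+j$:

- All cooperators in $\Lambda(r+1-j)$ lie in $Q_{3+j}$.
- The rectangle $\Pi=Q_{3+j}\cap\Lambda(r-j)$ cooperates.

The first follows from the speed limit. For the second we use induction, noting that both sides of $\Pi$ have at least six nodes. Take $v\in Q_{4+j}\cap\Lambda(r-j-1)$. The defectors it sees have at most three cooperating neighbors. If $v$ sees a non-corner node of $\Pi$, that node has at least five and wins. Otherwise $v$ is diagonally outside a corner of $Q_{3+j}$. The corner has three cooperating neighbors, while the defectors seen by $v$ have at most two. So $v$ cooperates next in either case.

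*The nearest seed.* Group the non-followers into clusters by joining those within distance 10. Different clusters evolve separately until time 3. In a box of radius $s/q^2$, the expected number of clusters with five or more nodes is $O(q)$. Seeds are rare local patterns of density $(1+o(1))q^4$, so their number in the box is asymptotically Poisson with mean $4s^2$.

Let $T$ be the distance from the leader to the nearest seed. This gives Eq. (8). With probability tending to one, three further conditions hold:

- No other seed or larger cluster lies within distance $T+20$ of the leader.
- The nearest seed is at distance at least 40 from both diagonals.
- All nodes within distance 20 of the leader are followers.

Indeed, on $\{T\le s/q^2\}$ each fails with probability $O(q)$, by counting the expected number of offending patterns.

Apply the growth claim about the origin with $r=T+17$. The leader scores zero before time $T$. At time $T$ the cooperators in $\Lambda(20)$ fill a half-plane, say $x\le-1$. The leader scores $3b/8<5/8$, so it cannot stop the front, which advances to $x\le0$.

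The leader is now a cooperator with score $5/8$. It outscores every nearby defector, so all of $\Lambda(16)$ cooperates at time $T+2$. This state is calm and stays calm forever. By observation (b) in the proof of Theorem 2, every node whose block consists of followers cooperates from time $T+4$ on. Such nodes have density $(1-q)^9$.

It remains to prove Eq. (9). For $3\le t\le T$, a node can cooperate only if a seed or a larger cluster lies within distance $t$. This gives the upper bound. By the growth claim, a node does cooperate if a seed lies within distance $t-20$ and no other seed or larger cluster lies within distance $t+20$. The density of such nodes tends to $4s^2e^{-4s^2}$. ∎

## IV. Conclusions

We have proved that one influential node produces recurrent sudden breakdowns in the model of Kim *et al.* They occur from every initial state, with or without short-cuts, and for every positive density of followers. Their size survives the limits of large networks and rare mutations. The decay time of the waiting-time tail and the mean recovery time are bounded independently of the network size.

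The damage from a weak influence is limited by interfaces that defectors cannot cross. In the absence of leader, short-cuts and mutations, Theorem 1 shows that cooperation persists forever in the eight-neighbor Nowak–May game for $1<b<8/7$ and a small initial density of defectors. A strong influence gives an almost total collapse, followed by a recovery whose duration has the Rayleigh law (8).

Several numerical findings of Ref. [4] remain unproved. These are the level $\rho\approx0.76$, the exponential shape of the recovery at $p_s=0.2$, its dependence on short-cuts, and the two-exponential form of the waiting-time distribution. Of our three theorems only the second covers the simulated parameters, and its bounds on size and frequency lie well below the observed values. It is also open whether the time restriction in Theorem 1 can be removed for $8/7<b<4/3$.
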